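\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathbb F}
\newcommand{\0}{\mathbf 0}
\newcommand{\alt}{\mathrm A}
\newcommand{\mg}{\mathrm M}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
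\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The action on the alphabet for $2$-neighbour-transitive codes with minimum distance at least $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code in the Hamming graph $H(n,q)$ is \emph{$2$-neighbour-transitive} if the codewords, the vertices at distance $1$ from the code, and the vertices at distance $2$ from the code form three orbits of its automorphism group. Hawtin proved that, for minimum distance at least $5$, the group induced on the alphabet lies in $\AGaL_1(q)$.

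We treat minimum distance at least $4$, without assuming linearity. We show that every automorphism fixing all entries has the form $v\mapsto\lambda v+c$, for a scalar $\lambda$. We also show that the group induced on the alphabet lies in $\AGaL_1(q)$ whenever the action on entries is $2$-homogeneous, a condition that is automatic for minimum distance at least $5$. Both conclusions fail for minimum distance $3$.
\end{abstract}

\section{Introduction}

Completely regular codes were introduced by Delsarte \cite{Del} as a generalisation of perfect codes. Their group-theoretic counterparts, the completely transitive codes, go back to Sol\'e \cite{Sole} and to Giudici and Praeger \cite{GP}. Much recent work imposes transitivity only near the code; see the survey \cite{HPsurvey}. For a code $\C$ in the Hamming graph $H(n,q)=H(\N,\Q)$, we write $\delta$ for its minimum distance and $\C_s$ for the set of vertices whose distance from $\C$ is exactly $s$.

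\begin{definition}
Let $G\leq\Aut(\C)$. The code $\C$ is \emph{$(G,s)$-neighbour-transitive} if each of $\C,\C_1,\ldots,\C_s$ is a $G$-orbit.
\end{definition}

Let $\C$ be $(G,2)$-neighbour-transitive with $\delta\geq3$, and let $K$ be the kernel of the action of $G$ on the set $\N$ of entries. The stabiliser of $i\in\N$ induces a $2$-transitive group $G_i^{\Q_i}$ on the copy $\Q_i$ of the alphabet in that entry. Gillespie, Giudici, Hawtin and Praeger \cite{GGHP} classified the codes with $K=1$ and $\delta\geq5$. Gillespie and Hawtin \cite{GH} showed that $G_i^{\Q_i}$ is affine if $K\neq1$ and $\delta\geq4$. Hawtin \cite[Theorem~1.2]{Haw} then proved that, for $\delta\geq5$, we have $G_i^{\Q_i}\leq\AGaL_1(q)$, and the stabiliser in $K$ of a codeword is semi-regular on the remaining letters of each entry.

The proof in \cite{Haw} rests on the fact that, when $\delta\geq5$, the stabiliser of a codeword is transitive on the vertices at distance $2$ from that codeword. For $\delta=4$ this cannot be deduced. A vertex of $\C_2$ then has $\mu$ nearest codewords, where $2\leq\mu\leq n/2$, and the stabiliser is only known to have at most $\mu$ orbits on those vertices. Our main result covers this case. A code is \emph{non-trivial} if $1<|\C|<q^n$.

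\begin{theorem}\label{thm:main}
Let $\C$ be a non-trivial $(G,2)$-neighbour-transitive code with minimum distance $\delta\geq4$ in $H(\N,\Q)$, let $K=G_{(\N)}$, let $\0\in\C$ and let $i\in\N$.
\begin{enumerate}[$(1)$]
\item If $\Aut(\C)$ is $2$-homogeneous on $\N$, then $G_i^{\Q_i}$ is permutation isomorphic to a $2$-transitive subgroup of $\AGaL_1(q)$.
\item If $K\neq1$, then the alphabet in each entry may be identified with $\F_q$ so that every element of $K$ has the form $v\mapsto\lambda v+c$, with $\lambda\in\F_q^\times$ and $c\in\F_q^n$. In particular, $K_\0=\Diag_n(H)$ for some $H\leq\GL_1(q)$.
\end{enumerate}
\end{theorem}

The hypothesis in part (1) can be omitted in several situations. Since $\mu=1$ when $\delta\geq5$, the first of these contains the whole range of \cite[Theorem~1.2]{Haw}.

\begin{corollary}\label{cor:main}
Let $\C$ and $G$ be as in Theorem~\ref{thm:main}, and let $\mu$ be the number of codewords at distance $2$ from a vertex of $\C_2$. The conclusion of Theorem~\ref{thm:main}$(1)$ holds, with no assumption on the action on $\N$, in each of the following cases:
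\begin{enumerate}[$(1)$]
\item $\gcd(\mu,n-1)=1$, which includes the cases $\delta\geq5$, $\mu=n/2$, and $n-1$ prime;
\item $\C$ is an MDS code;
\item $n$ is prime.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[(1)]
\item The bound $\delta\geq4$ is best possible in both parts of Theorem~\ref{thm:main}, by Example~\ref{ex:three}. Codes with $\delta=4$ satisfying the hypotheses exist for every prime power $q\geq3$, by Example~\ref{ex:four}.
\item The proof of semi-regularity in \cite[Lemma~3.1]{Haw} is already valid for $\delta=4$. What is new in Theorem~\ref{thm:main}(2) is that it describes all of $K$, and that the linear parts are scalars. In \cite[Remark~1.3]{Haw} it is left open whether $K_\0$ can induce a group not contained in $\GL_1(q)$, such as the multiplicative group of a proper nearfield. It cannot.
\end{enumerate}
\end{remark}

The statement one would most like is Theorem~\ref{thm:main}(1) with no hypothesis on the action on entries. For $\delta=4$ we have neither proved nor disproved this.

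\begin{problem}
Is the automorphism group of a $2$-neighbour-transitive code with $\delta=4$ and $q\geq3$ always $2$-homogeneous on entries? If not, does the conclusion of Theorem~\ref{thm:main}(1) still hold?
\end{problem}

As in \cite{Haw}, part (1) is proved by comparing the list of transitive linear groups with the list of $2$-transitive groups, so we rely on the classification of finite simple groups. Two tools replace the missing local transitivity. One is a divisibility condition on orbit lengths (Lemma~\ref{lem:counts}). The other is an orbit-by-orbit form of Delsarte's duality between codes and designs (Lemma~\ref{lem:design}).

Section~\ref{sec:prelim} collects notation and known results. Theorem~\ref{thm:main}(2) is proved in Section~\ref{sec:kernel}, and Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:main} in Section~\ref{sec:alphabet}. The examples are in Section~\ref{sec:examples}.

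\section{Preliminaries}\label{sec:prelim}

Let $\Gamma=H(\N,\Q)$, where $|\N|=n$ and $|\Q|=q$, and put $m=q-1$. For vertices $\alpha$ and $\beta$, let $\Diff(\alpha,\beta)$ be the set of entries in which they differ, and let $\Gamma_s(\alpha)$ be the set of vertices at distance $s$ from $\alpha$.

\subsection{Automorphism groups}

We have $\Aut(\Gamma)=\Sym(\Q)\wr\Sym(\N)$, and $\Aut(\C)$ is the set-wise stabiliser of $\C$ in this group. If $G\leq\Aut(\Gamma)$, then $G^\N$ is the group induced on $\N$ and $G_{(\N)}$ is the kernel of that action. We write $G_{ij}$ and $G_{\{i,j\}}$ for the point-wise and set-wise stabilisers of $\{i,j\}\subseteq\N$. For $H\leq\Sym(\Q)$, let $\Diag_n(H)=\{(h,\ldots,h)\mid h\in H\}$.

The finite $2$-transitive groups are listed in \cite[Tables~7.3 and~7.4]{Cam}. A $2$-homogeneous group of degree $n$ that is not $2$-transitive lies in $\AGaL_1(n)$ \cite{Kan}.

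\subsection{$2$-Neighbour-transitive codes}

Until the end of Section~\ref{sec:alphabet}, $\C$ is a non-trivial $(G,2)$-neighbour-transitive code with $\delta\geq4$, and $K=G_{(\N)}$. Thus $\Gamma_s(\alpha)\subseteq\C_s$ for $\alpha\in\C$ and $s\leq2$. Every vertex of $\C_2$ is at distance $2$ from the same number $\mu$ of codewords.

\begin{proposition}\label{prop:known}
Let $\alpha\in\C$ and $i\in\N$.
\begin{enumerate}[$(1)$]
\item $G_\alpha$ is transitive on $\Gamma_1(\alpha)$, and $G_i^{\Q_i}$ is $2$-transitive \cite[Propositions~2.5 and~2.7]{GGHP}.
\item If $K\neq1$, then $G_i^{\Q_i}$ is affine \cite[Theorem~1.1]{GH}.
\item If $K=1$ and $\delta\geq5$, then $q=2$ \cite[Theorem~1.1]{GGHP}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:counts}
Let $\alpha\in\C$.
\begin{enumerate}[$(1)$]
\item $\mu\leq n/2$, and $\mu=1$ if and only if $\delta\geq5$.
\item $m(\mu-1)\leq\binom{n-2}{2}$.
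\item If $\Lambda\subseteq\Gamma_2(\alpha)$ is $G_\alpha$-invariant, then $\binom n2m^2$ divides $\mu|\Lambda|$.
\item If $\delta=4$, then $|G|\geq(n-1)m^2q^{\lceil(n-1)/3\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct codewords at distance $2$ from a vertex $\nu$ differ from $\nu$ in disjoint pairs of entries, and so are at distance $4$ from each other. This gives (1). It also shows that, for $i\neq j$, $a\neq\alpha_i$ and $b\neq\alpha_j$,
\begin{equation}\label{eq:blocks}
\text{exactly $\mu-1$ codewords $\beta\in\Gamma_4(\alpha)$ have $\beta_i=a$ and $\beta_j=b$.}
\end{equation}
Fix $i$ and $a$, and let $\mathcal B$ be the set of codewords in $\Gamma_4(\alpha)$ with $a$ in entry $i$. For each $j\neq i$, exactly $m(\mu-1)$ members of $\mathcal B$ differ from $\alpha$ in entry $j$. Since $\delta\geq4$, a member $\beta$ of $\mathcal B$ is determined by $\Diff(\alpha,\beta)$. This proves (2).

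For (3), consider the set of $G$-images of the pairs $(\alpha,\nu)$ with $\nu\in\Lambda$. Each vertex of $\C_2$ lies in the same number $c$ of these pairs, so $|\C||\Lambda|=c|\C_2|$. In the same way $|\C|\binom n2m^2=\mu|\C_2|$. Hence $\mu|\Lambda|=c\binom n2m^2$.

Now let $\delta=4$. Then $|\mathcal B|=(n-1)m(\mu-1)/3>0$. So if $i\notin I\subseteq\N$ and $3|I|<n-1$, then some member of $\mathcal B$ agrees with $\alpha$ on $I$. By induction, $\C$ projects onto all words on any set of $\lceil(n-1)/3\rceil$ entries. By (1) and (3), $|G_\alpha|\geq(n-1)m^2$, and (4) follows from $|G|=|\C||G_\alpha|$.
\end{proof}

\subsection{Transitive linear groups}

\begin{theorem}[Hering \cite{Her}; see {\cite[Appendix~1]{Lie}}]\label{thm:hering}
Let $q=p^d$ with $p$ prime. Suppose $A\leq\GL_d(p)$ is transitive on non-zero vectors and is not conjugate to a subgroup of $\GaL_1(q)$. Then one of the following holds.
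\begin{enumerate}[$(a)$]
\item $q=r^e$ with $e\geq2$, and $A\leq\GaL_e(r)$ has a quasisimple normal subgroup $\SL_e(r)$, $\Sp_e(r)'$ or $G_2(r)'$, the last with $e=6$ and $p=2$.
\item $q=r^2$ with $r\in\{9,11,19,29,59\}$, and $\SL_2(5)\trianglelefteq A\leq\GaL_2(r)$.
\item $q=r^2$ with $r\in\{3,5,7,11,23\}$, and the image of $A$ in $\PGL_2(r)$ is $\alt_4$ or $\mathrm S_4$.
\item $q=3^4$, $2_-^{1+4}\trianglelefteq A$, and $A/2_-^{1+4}$ is a subgroup of $\mathrm S_5$ of order divisible by $5$.
\item $(q,A)=(2^4,\alt_7)$ or $(3^6,\SL_2(13))$.
\end{enumerate}
\end{theorem}

Put $r=p$ in cases (d) and (e). If $A$ is insoluble, we call its unique non-abelian composition factor the \emph{type} of $A$. If $A$ is soluble, its type is $2^2$ in case (c) and $2^4$ in case (d). The following facts are read off from the list.

\begin{lemma}\label{lem:type}
Let $A$ be as in Theorem~\ref{thm:hering}.
\begin{enumerate}[$(1)$]
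\item The non-cyclic chief factors of $A$ are its type and, in case $(d)$, the factor $2^4$. The group $A$ is not transitive on the non-identity elements of the latter.
\item The order of a cyclic normal subgroup of $A$ divides $r-1$, and $r\leq\sqrt q$.
\item The type determines $q$, except as shown in Table~\ref{tab:types}. The type and $p$ together always determine $q$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{cl}
type & possible values of $q$\\ \hline
$2^2$ & $9,\ 25,\ 49,\ 121,\ 529$\\
$\alt_5$ & $16,\ 25,\ 81,\ 121,\ 361,\ 841,\ 3481$\\
$\PSL_3(2)$ & $8,\ 49$\\
$\alt_6$ & $16,\ 81$\\
$\PSL_2(13)$ & $169,\ 729$\\ \hline
\end{tabular}
\caption{Types that occur for more than one value of $q$.}\label{tab:types}
\end{table}

We also need one cohomological fact; see \cite{JP} and the tables in \cite{MS}. If $M$ is one of the groups $\SL_e(r)$, $\Sp_e(r)'$, $G_2(r)'$ or $\alt_7$ above, and $W$ is the module on which it acts there, then
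\begin{equation}\label{eq:H1}
|H^1(M,W)|\leq|\End_M(W)|.
\end{equation}

\section{Kernel of the action on entries}\label{sec:kernel}

In this section we assume that $K\neq1$ and prove Theorem~\ref{thm:main}(2). By Proposition~\ref{prop:known}, $q=p^d$ for a prime $p$. We may identify each $\Q_i$ with an $\F_p$-space $V_i$ so that $\0$ is the zero vector and the socle of $G_i^{\Q_i}$ is the translation group. Since $G$ permutes these socles, it acts on $V=\bigoplus_iV_i$ by affine maps. We use the following notation.
\begin{itemize}
\item $L\leq\GL(V)$ is the group of linear parts of elements of $G$. It permutes the $V_i$ and contains $G_\0$.
\item $S\subseteq\C$ is the set of $c\in V$ such that translation by $c$ lies in $G$, and $T_S$ is the group of these translations. Thus $S$ is an $L$-invariant subspace, and $L\cong G/T_S$ also has an affine action on $V/S$.
\item $Z=L_{(\N)}$ is the group of linear parts of elements of $K$.
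\item $A=L_i^{V_i}$. It is transitive on non-zero vectors, and $G_i^{\Q_i}=V_i\rtimes A$.
\end{itemize}
For $\delta\geq5$ the subcode $S$ appears in \cite[Proposition~3.5]{HPmin}.

\begin{lemma}\label{lem:S}
$S$ projects onto each $V_i$.
\end{lemma}

\begin{proof}
Let $M\leq K$ be a minimal normal subgroup of $G$. As $G$ is transitive on $\N$, each $M^{\Q_i}$ is a non-trivial normal subgroup of $G_i^{\Q_i}$, and so contains the translation group. It is also characteristically simple, so it is abelian and equals the translation group. Hence $M\leq T_S$, and the result follows.
\end{proof}

Let $V^*=\bigoplus_iV_i^*$ be the dual space. For $\chi\in V^*$, let $\chi_i$ be its restriction to $V_i$, and call $|\{i\mid\chi_i\neq0\}|$ the \emph{weight} of $\chi$. Fix a primitive complex $p$-th root of unity $\zeta$ and put
\[
\widehat\C(\chi)=\sum_{\alpha\in\C}\zeta^{\chi(\alpha)}.
\]
By Fourier inversion, if $\C$ is not uniformly distributed over the cosets of a subspace $U$, then $\widehat\C(\chi)\neq0$ for some non-zero $\chi\in U^\perp$.

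\begin{lemma}\label{lem:design}
Let $\chi\neq0$ have weight $w$, suppose $\widehat\C(\chi)\neq0$, and let $\Delta$ be the $L$-orbit of $\chi$. Then $w\geq2$. Moreover, for all $i\neq j$ and all non-zero $\psi\in V_i^*$ and $\psi'\in V_j^*$, the number of $\xi\in\Delta$ with $\xi_i=\psi$ and $\xi_j=\psi'$ is
\[
\frac{|\Delta|\,w(w-1)}{n(n-1)m^2}.
\]
\end{lemma}

\begin{proof}
Since $\C+S=\C$, the functional $\chi$ vanishes on $S$. So $w\geq2$ by Lemma~\ref{lem:S}.

The group $G$ acts unitarily on complex functions on $V$, and permutes the functions $\zeta^\xi$, for $\xi\in\Delta$, up to scalars. Hence $|\widehat\C(\xi)|$ is constant on $\Delta$. Also the function
\[
\phi=\sum_{\xi\in\Delta}\overline{\widehat\C(\xi)}\,\zeta^\xi
\]
is $G$-invariant, being a multiple of the orthogonal projection of the characteristic function of $\C$ onto the span of the $\zeta^\xi$. Thus $\phi$ is constant on each of $\C$, $\C_1$ and $\C_2$. Now
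\[
\sum_{\alpha\in\C}\phi(\alpha+v)=|\widehat\C(\chi)|^2\sum_{\xi\in\Delta}\zeta^{\xi(v)}.
\]
So if $v$ has weight $s\leq2$, then $\sum_{\xi\in\Delta}\zeta^{\xi(v)}$ is a number $c_s$ depending only on $s$. By Fourier inversion on $V_i\oplus V_j$, the required number is $(c_0-2c_1+c_2)/q^2$, which does not depend on $i,j,\psi,\psi'$. Summing over all choices of these gives its value.
\end{proof}

To apply Lemma~\ref{lem:design} to a code that need not be additive, we look for a quotient of $V$ in which $G$ has a fixed point.

\begin{lemma}\label{lem:coset}
If $Z\neq1$, then there is an $L$-invariant subspace $U$, with $S\leq U<V$, such that $G$ fixes a coset of $U$.
\end{lemma}

\begin{proof}
Let $M\leq Z$ be a minimal normal subgroup of $L$. It acts non-trivially on every $V_i$. By Clifford's theorem, $V$ is a semisimple $M$-module with no trivial constituent. Let $W$ be a simple submodule of some $V_i$, and let $F=\End_M(W)$.

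We claim that $|H^1(M,W)|\leq|F|$. If $M$ is abelian, then it is a $p'$-group and $H^1(M,W)=0$. Otherwise $M^{V_i}$ is normal in $A$ and is a direct product of non-abelian simple groups. By Theorem~\ref{thm:hering}, it is one of the groups in \eqref{eq:H1}, and $W=V_i$. The kernel of $M$ on $W$ is perfect, so $H^1(M,W)\cong H^1(M^{V_i},W)$, and the claim follows.

By Lemma~\ref{lem:S}, $S$ contains a copy of $W$. Non-zero elements of $S$ have weight at least $4$, so at least four of the $V_j$ contain a copy of $W$. The sum of any three of the $V_j$ embeds in $V/S$. Hence $|\Hom_M(V/S,W)|\geq|F|^3$.

The affine action of $M$ on $V/S$ defines a class in $H^1(M,V/S)$. Taking images of this class gives an additive map $\Hom_M(V/S,W)\to H^1(M,W)$, whose kernel must contain some $\theta\neq0$. Then $M$ fixes a coset of the maximal submodule $\ker\theta$.

Let $U/S$ be the intersection of all maximal $M$-submodules of $V/S$ that have a coset fixed by $M$. Then $U$ is proper and $L$-invariant. The module $V/U$ is the direct sum of some of the corresponding simple quotients, so $M$ fixes a point of $V/U$. This point is unique because there is no trivial constituent, and so it is fixed by $G$.
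\end{proof}

\begin{proposition}\label{prop:field}
The subring $R$ of $\End(V)$ generated by $Z$ is a field.
\end{proposition}

\begin{proof}
We may assume $Z\neq1$. The ring $R$ is normalised by $L$, and $V^*$ is a faithful left $R$-module with submodules $V_i^*$. Let $U$ be as in Lemma~\ref{lem:coset}, and choose a non-zero element $\eta$ of a simple $R$-submodule of $U^\perp$. Its annihilator $\mathfrak m$ is a maximal left ideal. Choose $i$ with $\eta_i\neq0$. By maximality, $\mathfrak m$ is also the annihilator of $\eta_i$.

Let $J$ consist of the elements of $G_i$ whose linear parts fix $\eta_i$. A linear group has equally many orbits on vectors and on functionals. So, by Proposition~\ref{prop:known}(1), $G_\0$ is transitive on $\bigcup_j(V_j^*\setminus\{0\})$. Therefore $G=G_\0J$, and $J$ is transitive on $\C$.

The linear parts of elements of $J$ normalise $\mathfrak m$. Hence they preserve the non-zero subspace
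\[
\Psi=\{\chi\in U^\perp\mid\mathfrak m\chi=0\},
\]
and so $J$ acts on $V/\Psi^\perp$. As $U\leq\Psi^\perp$, this action has a fixed point. The image of $\C$ is a single $J$-orbit, so it is not the whole of $V/\Psi^\perp$. Thus $\widehat\C(\chi)\neq0$ for some non-zero $\chi\in\Psi$.

The annihilator of any $\xi$ in the $L$-orbit of $\chi$ is a maximal left ideal, and so equals the annihilator of each non-zero $\xi_j$. By Lemma~\ref{lem:design}, any two non-zero functionals on distinct summands $V_j$ and $V_k$ occur together in some such $\xi$. Hence all non-zero elements of $\bigcup_jV_j^*$ have the same annihilator, and it is a maximal left ideal. It annihilates $V^*$, so it is zero. Thus $R$ is a finite division ring, and hence a field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(2)$]
Each $V_i$ is a vector space of size $q$ over the field $R$. So we may embed $R$ in $\F_q$ and choose $R$-linear identifications of all the $V_i$ with $\F_q$. The linear part of an element of $K$ lies in $Z\leq R^\times$, and is therefore a scalar.
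\end{proof}

\section{Action on the alphabet}\label{sec:alphabet}

We now prove Theorem~\ref{thm:main}(1), beginning with the case $K=1$.

\begin{lemma}\label{lem:faithful}
If $K=1$ and $G$ is $2$-homogeneous on $\N$, then $q\leq4$.
\end{lemma}

\begin{proof}
Suppose $q\geq5$. Then $\delta=4$ by Proposition~\ref{prop:known}(3), so Lemma~\ref{lem:counts}(4) applies. By Mar\'oti's theorem \cite[Theorem~1.1]{Mar}, a $2$-homogeneous group of degree $n$ contains $\alt_n$, or is a $4$-transitive Mathieu group, or has order at most $n\prod_{h=0}^{\lfloor\log_2n\rfloor-1}(n-2^h)$.

The last expression is less than $16(n-1)5^{\lceil(n-1)/3\rceil}$. This is checked directly for $4\leq n<32$, and for $n\geq32$ it follows from $n^{\log_2n}<16\cdot5^{(n-1)/3}$. For the Mathieu groups, the $2$-transitivity of $G_i^{\Q_i}$ forces $q\geq10$. Both cases contradict Lemma~\ref{lem:counts}(4).

Hence $G\geq\alt_n$, and so $n\geq6$ and $q\geq n-1$. Lemma~\ref{lem:counts}(4) excludes $n\leq8$ and $(n,q)=(9,15)$. Therefore the action of $G_i$ on $\Q_i$ is equivalent to its action on $\N\setminus\{i\}$. We may thus regard vertices as fixed-point-free maps $\N\to\N$, on which $G$ acts by conjugation.

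A codeword $\alpha$ is a bijection, because $G_\alpha$ is transitive on $\N$. Choose $i\neq j$ with $\alpha(i)\neq j$ and $\alpha(j)\neq i$. Interchanging the values at $i$ and $j$ gives a bijection in $\Gamma_2(\alpha)$. Giving $i$ and $j$ a common value outside $\{i,j,\alpha(i),\alpha(j)\}$ gives a non-bijection in $\Gamma_2(\alpha)$. This contradicts transitivity on $\C_2$.
\end{proof}

The next four lemmas show that the following situation cannot occur.

\begin{hypothesis}\label{hyp}
We have $K\neq1$, the group $X=G^\N$ is $2$-homogeneous, and, in the notation of Section~\ref{sec:kernel}, $A$ is not conjugate to a subgroup of $\GaL_1(q)$.
\end{hypothesis}

Assume Hypothesis~\ref{hyp}, and fix distinct $i,j\in\N$. We have $X\cong L/Z$ and $q\geq8$. By Proposition~\ref{prop:field}, $Z$ is cyclic and faithful on $V_i$, so we regard it as a normal subgroup of $A$. Then $A/Z$ is a quotient of $X_i$. By Lemma~\ref{lem:type},
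\begin{equation}\label{eq:type}
\text{the type of $A$ is a chief factor of $X_i$,}\qquad\text{and}\qquad m/|Z|\geq\sqrt q+1.
\end{equation}

\begin{lemma}\label{lem:div}
If $\Lambda$ is a non-empty $L_{\{i,j\}}$-invariant set of vectors with support $\{i,j\}$, then $m^2$ divides $\mu|\Lambda|$, and so $n|\Lambda|\geq2m^2$. Moreover, $m^2$ divides $2\mu|Z||X_{ij}|$.
\end{lemma}

\begin{proof}
The union of the $L$-images of $\Lambda$ is a $G_\0$-invariant subset of $\Gamma_2(\0)$ of size $\binom n2|\Lambda|$. Apply Lemma~\ref{lem:counts}(1) and (3). For the last assertion, take $\Lambda$ to be a single orbit.
\end{proof}

\begin{lemma}\label{lem:affine}
$X$ is not affine.
\end{lemma}

\begin{proof}
Suppose $X$ is affine of degree $n=\ell^k$, with $\ell$ prime. By \eqref{eq:type}, $X_i$ is not metacyclic. So $k\geq2$, $X$ is $2$-transitive, and Theorem~\ref{thm:hering} applies to $X_i$. By Lemma~\ref{lem:type}, either $n=q$, or $\ell\neq p$ and $n$ and $q$ lie in the same line of Table~\ref{tab:types}.

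Let $E$ be the preimage in $L$ of the socle of $X$. The derived group $L'$ centralises the cyclic group $Z$, and $E\leq L'Z$. So $Z$ is central in $E$, and $E$ is nilpotent. If $\ell\nmid|Z|$, then $E=Z\times E_0$, where $E_0$ is normal in $L$ and regular on $\N$.

\medskip\noindent\emph{Step 1: $\ell$ is odd, $\ell\neq p$, and $m$ divides $\mu$.}
Suppose first that $\ell=2\neq p$, so that $n\leq16$ and $q\geq25$. If $x\in E$ maps $i$ to $j$, then $\{a+a^{xz}\mid 0\neq a\in V_i,\ z\in Z\}$ is $L_{\{i,j\}}$-invariant of size $m|Z|$. By Lemma~\ref{lem:div} and \eqref{eq:type}, $\mu\geq6$. So $m(\mu-1)\geq120>\binom{14}2$, contrary to Lemma~\ref{lem:counts}(2).

In all other cases we find $x\in E$, mapping $i$ to $j$, that is centralised by $L_{ij}$ and inverted by the other elements of $L_{\{i,j\}}$. If $\ell\nmid|Z|$, take $x\in E_0$. If $\ell$ divides $|Z|$, then $\ell\neq p$, so $n$ is an odd entry of Table~\ref{tab:types} and $-1\in X_i'$. A preimage $\iota\in L_i$ of $-1$ centralises $Z$. It induces an automorphism of the Sylow $\ell$-subgroup $E_\ell$ of $E$ that commutes with the action of $L_i$. As $\ell$ is odd, each coset of $E_\ell\cap Z$ in $E_\ell$ contains exactly one element inverted by $\iota$. Let $x$ be the inverted element that maps $i$ to $j$. Then $L_{ij}$ centralises $x$, while $\iota x$ interchanges $i$ and $j$ and inverts $x$.

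The set $\{a+a^x\mid0\neq a\in V_i\}$ is now $L_{\{i,j\}}$-invariant of size $m$. By Lemma~\ref{lem:div}, $m$ divides $\mu$. Hence $n\geq2m>q$, so $\ell\neq p$ and $\ell$ is odd.

\medskip\noindent\emph{Step 2: $\ell\nmid|Z|$, and either $\ell\nmid m|X_i|$ or $(n,q)\in\{(49,8),(81,25)\}$.}
Since $n\geq2m$, Table~\ref{tab:types} and Theorem~\ref{thm:hering} show that $\ell$ can divide $m|X_i|$ only if $(n,q)$ is one of
\[
(49,8),\quad(81,25),\quad(81,16),\quad(729,169).
\]
For $(81,16)$ we have $5\nmid|Z||X_{ij}|$, so Lemma~\ref{lem:div} and Step~1 give $75\mid\mu$. For $(729,169)$ we have $7\nmid|Z||X_{ij}|$, which gives $1176\mid\mu$. Both contradict $\mu\leq n/2$.

For $(49,8)$ and $(81,25)$, the order of $Z$ divides $4$. We call these two cases \emph{exceptional}. In each of them $\ell$ divides $m$, and $n$ does not divide $|X_i|$.

\medskip\noindent\emph{Step 3: a functional fixed by a large subgroup of $E_0$.}
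Let $\bar V=V/(S+C_V(E_0))$. This is non-zero, since otherwise $S$ would contain $[V,E_0]$, which has vectors of weight $2$. The $p'$-group $E_0$ fixes no non-zero vector of $\bar V$. Hence
\[
\bar V=\bigoplus_P\bar V_P,
\]
where $P$ runs over the subgroups of index $\ell$ in $E_0$ and $\bar V_P=C_{\bar V}(P)$. The group $L$ permutes these summands transitively. In its affine action on $\bar V$, the group $E_0$ has a unique fixed point $z$, which is therefore fixed by $G$. So $\C$ maps, with fibres of equal size, onto $z+D$, where $D$ is the orbit of $-z$ under the linear action of $L$.

Since $G_\0$ is transitive on $\N$, its order is divisible by $n$. Also $|L:E_0|=|Z||X_i|$. So $E_1=G_\0\cap E_0$ is non-trivial, and $E_1=E_0$ unless we are in an exceptional case. The vector $z$ is fixed by $E_1$, so its component in $\bar V_P$ is zero unless $E_1\leq P$. Fewer than a proportion $1/\ell$ of the subgroups $P$ contain $E_1$.

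Fix $P$. More than two thirds of the vectors in $D$ then have zero component in $\bar V_P$, so $\C$ is not uniformly distributed over $\bar V_P$. Regard $\bar V_P^*$ as a subspace of $V^*$, via the projection $V\to\bar V_P$. Then $\widehat\C(\chi)\neq0$ for some non-zero $\chi\in\bar V_P^*$. Outside the exceptional cases we have $z=0$, and then this holds for every $\chi\in\bar V_P^*$.

\medskip\noindent\emph{Step 4: the contradiction.}
Let $\chi\in\bar V_P^*$ be non-zero with $\widehat\C(\chi)\neq0$. For $x\in E_0$, define $\chi^{(x)}\in V_i^*$ by $\chi^{(x)}(a)=\chi(a^x)$. This depends only on the coset $xP$. For non-zero $\psi\in V_i^*$, let $f_\psi$ be the number of cosets $xP$ with $\chi^{(x)}=\psi$. Put $t=\sum f_\psi$ and $u=n/\ell$. Then $1\leq t\leq\ell\leq u$, and $\chi$ has weight $ut$.

The number of ordered pairs of distinct $x,y\in E_0$ with $\chi^{(x)}=\chi^{(y)}\neq0$ is $\sum uf_\psi(uf_\psi-1)$. As $E_0$ is normal in $L$, this number is the same for every $L$-image of $\chi$. By Lemma~\ref{lem:design}, its average over those images is $ut(ut-1)/m$. Therefore
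\begin{equation}\label{eq:collision}
u\Bigl(m\sum f_\psi^2-t^2\Bigr)=t(m-1).
\end{equation}
Since $\sum f_\psi^2\geq t$, we obtain
\begin{equation}\label{eq:ineq}
u(m-t)\leq m-1.
\end{equation}
If $t<\ell$, then \eqref{eq:collision} shows that $u$ divides $m-1$. So $t<u\leq m-1$, and $u(m-t)\geq u(m+1-u)\geq2(m-1)$, contrary to \eqref{eq:ineq}. Hence $t=\ell$; that is, $\chi$ has weight $n$. Reading \eqref{eq:collision} modulo $\ell^2$ now shows that $\ell\nmid m$. This rules out the exceptional cases.

Thus every non-zero element of $\bar V_P^*$ has weight $n$. So $V_i$ maps onto $\bar V_P$, and $|\bar V_P|\leq q$. Also $\ell$ divides $|\bar V_P|-1$, because $E_0/P$ fixes no non-zero vector. As $\ell\nmid m$, we get $|\bar V_P|\leq q/2$, and so $2\ell\leq m$. Then $u(m-\ell)\geq3m/2$, which contradicts \eqref{eq:ineq}.
\end{proof}

\begin{lemma}\label{lem:proj}
$X$ is not a group with socle $\PSL_k(r)$ acting on the points of $\PG_{k-1}(r)$, where $k\geq3$ and $(k,r)\neq(3,2)$.
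\end{lemma}

\begin{proof}
Suppose that it is. Let $O\trianglelefteq X_i$ be the group of elations with centre $i$. It has order $r^{k-1}\geq8$, and $X_i$ is transitive on its non-identity elements. By Lemma~\ref{lem:type}(1), $O$ has trivial image in $A/Z$. Now $\SL_{k-1}(r)\leq X_i/O\leq\GaL_{k-1}(r)$. So $A$ is not as in Theorem~\ref{thm:hering}(d), and its type is $\PSL_{k-1}(r)$, or $2^2$ if $(k,r)=(3,3)$.

Suppose first that $p$ divides $r$. Then $q=r^{k-1}$ and $\SL_{k-1}(r)\trianglelefteq A$. The action of $L_i$ on the $1$-dimensional $\F_r$-subspaces of $V_i$ is equivalent to its action either on the lines or on the hyperplanes through $i$. Use $L$ to transfer this equivalence to every entry. Each line (respectively, hyperplane) through both $i$ and $j$ then determines a $1$-space in $V_i$ and a $1$-space in $V_j$, and so gives $(r-1)^2$ vectors with support $\{i,j\}$. The set $\Lambda$ of all these vectors is $L_{\{i,j\}}$-invariant, and $|\Lambda|\leq(r-1)(r^{k-2}-1)$. Thus
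\[
n|\Lambda|\leq(r^k-1)(r^{k-2}-1)<m^2,
\]
contrary to Lemma~\ref{lem:div}.

So $p\nmid r$. The preimage of $O$ in $L$ is $Z\times Y$, where $Y\cong O$ is normal in $L_i$ and acts trivially on $V_i$. The stabiliser $Y_j$ has order $r^{k-2}$. It is faithful on the lines through $j$, and hence on $V_j$. We claim that $Y_j$ fixes no non-zero vector of $V_j$. By Table~\ref{tab:types}, there are two cases.
\begin{enumerate}[(i)]
\item $k=3$ and $(r,q)$ is $(7,8)$, $(5,16)$, $(9,16)$ or $(13,729)$. Then $Y_j$ induces a Sylow subgroup, of order $r$, of $\GL_3(2)$, $\GL_4(2)$, $\GL_4(2)$ or $\SL_2(13)$, respectively. None of these fixes a non-zero vector.
\item $(k,r)$ is $(3,3)$, $(3,4)$, $(3,5)$ or $(4,2)$, the number $q$ is odd, and $A\leq\GaL_2(\sqrt q)$. The preimage in $L_j$ of the subgroup $r^{k-1}{:}\SL_{k-1}(r)$ of $X_j$ acts linearly on $V_j$. (This needs comment only for $q=81$, and there the subgroup is perfect.) If the $p'$-group $Y_j$ fixed a non-zero vector, the determinant would be injective on it. So $Y_j$ would be cyclic, and centralised by every element of $L_{ij}$ that acts linearly on $V_j$. But $Y_j\cong2^2$ if $r$ is even. If $r=3$ or $5$, then $Y_j$ has order $r$ and is inverted by an element of $L_{ij}$ acting linearly.
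\end{enumerate}
This proves the claim, for every $j\neq i$. By Lemma~\ref{lem:S}, there is $c\in S$ with $c_i\neq0$. The vector $\sum_{y\in Y}c^y\in S$ has the non-zero entry $|Y|c_i$ at $i$. It is fixed by $Y$, so its other entries are zero by the claim. This contradicts $\delta\geq4$.
\end{proof}

\begin{lemma}\label{lem:rest}
Hypothesis~\ref{hyp} cannot hold.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:affine}, $X$ is an almost-simple $2$-transitive group, and it is not as in Lemma~\ref{lem:proj}. We apply \eqref{eq:type} to the remaining groups.

Suppose $X$ has socle $\PSL_2(r)$, $\PSU_3(r)$, $\mathrm{Sz}(r)$ or ${}^2G_2(r)'$ in its usual action. Then $X_i$ has a normal subgroup $O$ of prime-power order with metacyclic quotient. So $A$ has type $2^2$ or $2^4$, the number $r$ is even, and $O$ has non-trivial image in $A/Z$. The chief factor $O/\Phi(O)$ of $X_i$ is then a chief factor of $A$, and so has order $4$ or $16$. Order $16$ occurs only for $\PSL_2(16)$ and $\PSU_3(4)$. In both, $X_i$ is transitive on the non-identity elements of the factor, contrary to Lemma~\ref{lem:type}(1). Order $4$ gives socle $\alt_5$ with $n=5$, which is treated below.

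Suppose $X=\Sp_{2k}(2)$ with $k\geq3$. Then $A/Z\cong X_i=\mathrm O_{2k}^\pm(2)$. Since $\mathrm S_8$ is not a subgroup of $\GL_4(2)$, the only possibility is $n=28$, $q=81$, $|Z|=2$ and $L_i\cong A=\mathrm{GSp}_4(3)$. Here $X_{ij}=2^4{:}\mathrm S_5$, and $O_2(L_{ij})\cong2_-^{1+4}$ acts faithfully on both $V_i$ and $V_j$. This group has a unique faithful $4$-dimensional module over $\F_3$, which is absolutely irreducible. So there are exactly two module isomorphisms $\pm\theta\colon V_i\to V_j$. The $160$ vectors $a\pm a^\theta$, with $0\neq a\in V_i$, form an $L_{\{i,j\}}$-invariant set. As $28\cdot160<2\cdot80^2$, this contradicts Lemma~\ref{lem:div}.

If the socle of $X$ is $\alt_n$ with $n\geq10$, or is $\mg_{12}$, $\mg_{23}$, $\mg_{24}$, $\mathrm{HS}$ or $\mathrm{Co}_3$, then no chief factor of $X_i$ is a possible type.

The other groups appear in Table~\ref{tab:small}, together with the values of $q$ allowed by \eqref{eq:type}. We have $\mu\leq n/2$ throughout, and $\mu=1$ when $n=6$ by Lemma~\ref{lem:counts}(2). In the lines marked ``size'',
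\[
2\mu|X_{ij}|<(\sqrt q+1)m\leq m^2/|Z|.
\]
In the other lines the stated prime divides $m$, but its square does not divide $2\mu|Z||X_{ij}|$. Each line therefore contradicts Lemma~\ref{lem:div}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
socle of $X$ & $n$ & $|X_{ij}|$ divides & $q$ & obstruction\\ \hline
$\alt_5$ & $5$ & $6$ & $\geq9$ & size\\
$\alt_6$ & $6$ & $24$ & $\geq16$ & size\\
$\PSL_3(2)$ & $7$ & $4$ & $\geq9$ & size\\
$\alt_7$ & $7$ & $120$ & $16,\ 81$ & $5$\\
$\alt_8$ & $8$ & $720$ & $16$ & $5$\\
$\alt_9$ & $9$ & $5040$ & $16$ & $5$\\
$\PSL_2(11)$ & $11$ & $6$ & $\geq16$ & size\\
$\mg_{11}$ & $11$ & $72$ & $16,\ 81$ & $5$\\
$\mg_{11}$ & $12$ & $60$ & $121$ & size\\
$\alt_7$ & $15$ & $12$ & $8$ & $7$\\
$\alt_7$ & $15$ & $12$ & $49$ & size\\
$\mg_{22}$ & $22$ & $1920$ & $64$ & $7$\\ \hline
\end{tabular}
\caption{The remaining cases in Lemma~\ref{lem:rest}.}\label{tab:small}
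\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(1)$]
The group $G_i^{\Q_i}$ is $2$-transitive by Proposition~\ref{prop:known}. It suffices to prove the containment for $G=\Aut(\C)$. If $K=1$, then $q\leq4$ by Lemma~\ref{lem:faithful}, and $\Sym(\Q)=\AGaL_1(q)$. If $K\neq1$, then $A$ is conjugate to a subgroup of $\GaL_1(q)$ by Lemma~\ref{lem:rest}, and $G_i^{\Q_i}=V_i\rtimes A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\mathcal O$ be a $G$-orbit on the $2$-subsets of $\N$. It forms a regular graph, of valency $v$ say. Let $\alpha\in\C$.

(1) Apply Lemma~\ref{lem:counts}(3) to the set of $\nu\in\Gamma_2(\alpha)$ with $\Diff(\alpha,\nu)\in\mathcal O$. This shows that $n-1$ divides $\mu v$. So $v=n-1$ and $G$ is $2$-homogeneous.

(2) By (1) we may assume $\delta=4$. Every $4$-subset of $\N$ then equals $\Diff(\alpha,\beta)$ for exactly $m$ codewords $\beta$. Each $\nu\in\C_2$ has the same number $c$ of nearest codewords $\beta$ with $\Diff(\nu,\beta)\in\mathcal O$. Given $\{i,j\}$, put $\varepsilon=1$ if $\{i,j\}\in\mathcal O$ and $\varepsilon=0$ otherwise. Summing over the $m^2$ vertices $\nu$ with $\Diff(\alpha,\nu)=\{i,j\}$ gives
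\[
m^2(c-\varepsilon)=m(|\mathcal O|-2v+\varepsilon).
\]
So $\varepsilon$ does not depend on $\{i,j\}$, and $G$ is $2$-homogeneous.

(3) By Burnside's theorem on groups of prime degree, either $G^\N$ is $2$-transitive or $G_i^\N$ is cyclic. Assume the latter. If $K=1$, then $G_i^{\Q_i}$ is cyclic and $2$-transitive, so $q=2$. If $K\neq1$, then $A/Z$ and $Z$ are cyclic, the latter by Proposition~\ref{prop:field}. So $A$ is conjugate to a subgroup of $\GaL_1(q)$, by Theorem~\ref{thm:hering}.
\end{proof}

\section{Examples with minimum distance $3$ and $4$}\label{sec:examples}

Both families below are known. The first is among the codes of \cite[Theorem~1.5]{Haw}, and shows that the case $\delta=4$ of Theorem~\ref{thm:main} occurs for every prime power $q\geq3$.

\begin{example}\label{ex:four}
Let $q\geq3$ and $t\geq2$, and let $\N$ be a set of row vectors representing the points of $\PG_{t-1}(q^2)$. Assign to $c\in\F_q^\N$ the Hermitian matrix $\sum_uc_u\bar u^{\mathsf T}u$, and let $\C$ be the kernel of this map. Vectors of weight $1$ and $2$ give exactly the Hermitian matrices of rank $1$ and $2$, respectively, so $\delta\geq4$. The group $\GL_t(q^2)$ preserves $\C$, is $2$-transitive on $\N$, and is transitive on the Hermitian matrices of each rank. Hence $\C$ is $2$-neighbour-transitive. Here $\mu$ counts the decompositions of a non-degenerate Hermitian $2$-space into two orthogonal $1$-spaces. So $\mu=q(q-1)/2>1$ and $\delta=4$.
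\end{example}

The second family consists of the lifted Hamming codes of Rif\`a and Zinoviev \cite{RZ}. It shows that $4$ cannot be replaced by $3$ in either part of Theorem~\ref{thm:main}.

\begin{example}\label{ex:three}
Let $e,t\geq2$ and $q=r^e>4$. Let $\Q=\F_r^e$, and let $\N$ be a set of representatives for the points of $\PG_{t-1}(r)$. Let $\C$ be the kernel of the map
\[
\Q^\N\to\F_r^e\otimes\F_r^t,\qquad c\mapsto\sum_uc_u\otimes u.
\]
Then $\delta=3$, and the distance of a vertex from $\C$ is the rank of its image. So $\C$ is $(G,2)$-neighbour-transitive, where $G$ is generated by $\GL_e(r)\times\GL_t(r)$ and the translations by codewords. The group $G$ is $2$-transitive on $\N$. However, $G_i^{\Q_i}=\AGL_e(r)$ does not embed in $\AGaL_1(q)$, and $K_\0\cong\GL_e(r)$ is not semi-regular on the non-zero letters.
\end{example}

\end{document}
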